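# Real Kähler Submanifolds in Codimension 11 and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Yan and Zheng: a real Kähler submanifold of codimension $p\le 11$ and rank greater than $p$ is, locally on an open dense set, a holomorphic submanifold of a larger real Kähler submanifold. The statement fails for every $p\ge 12$. In arbitrary codimension, the largest rank that does not force an extension is $p^{3/2}/6+O(p)$.

## 1. Introduction

A smooth isometric immersion $f:M^{2n}\to\mathbb R^{2n+p}$ of a Kähler manifold is called a *real Kähler submanifold*. Its *rank* $r$ is the complex codimension of $\Delta\cap J\Delta$, where $\Delta$ is the relative nullity. A *Kähler extension* of $f|_U$ is a real Kähler submanifold $g:N\to\mathbb R^{2n+p}$ with $\dim N>2n$, together with a holomorphic embedding $h:U\to N$ such that $f|_U=g\circ h$.

Dajczer and Gromoll [DG] showed that $r>p$ forces a Kähler extension when $p=3$. Yan and Zheng [YZ] did so for $p=4$, and conjectured the same for all $p\le 11$. De Carvalho and Guimarães [CG] linked the problem to the genuine deformations of [DF] and stated the result for $p\le 6$. Chion and Dajczer established the expected pointwise structure of the second fundamental form for $p\le 11$ in [CD2]. In [CD3] they pointed out a flaw in the extension step of [CG] and proved the conjecture for $p\le 6$. For $7\le p\le 9$ they left certain complex ruled submanifolds as possible exceptions, and for $7\le p\le 11$ they obtained extensions under additional nullity assumptions.

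Our first goal is to prove the whole conjecture. In particular, there are no ruled exceptions.

**Theorem A.** *Let $f:M^{2n}\to\mathbb R^{2n+p}$ be a real Kähler submanifold with $p\le 11$. There is an open dense subset of $M$ each of whose components $U$ satisfies one of the following:*

*(i) $r\le p$ on $U$;*

*(ii) $f|_U$ has a Kähler extension, which is minimal if $f$ is minimal.*

Our second goal is to remove the restriction on the codimension.

**Theorem B.** *Theorem A holds for every $p$ if (i) is replaced by $r\le \frac16p^{3/2}+2p$.*

The range and the bound in Theorem A are optimal, and so is the leading term in Theorem B.

**Theorem C.** *Given $p\ge1$, let $a$ be the largest integer with $a(a+1)\le p$. There is a complete minimal real Kähler submanifold of codimension $p$ and constant rank*
$$r=p+\binom a3\ \ge\ \tfrac16p^{3/2}-p,$$
*no open subset of which has a Kähler extension. In particular, $r>p$ when $p\ge 12$.*

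The algebraic lemma behind the conjecture was known to fail for $p=12$ [CCD, CD2]. Theorem C gives actual submanifolds. They are built from Stanley's Gorenstein algebras [St], the first non-unimodal one having Hilbert function $(1,13,12,13,1)$. The counterparts of the constants $12$ and $1/6$ for these algebras are in [MZ] and [MNZ]. We do not determine the exact bound for $p\ge12$. Unlike [CD3], we do not estimate the nullity of the extension.

Section 2 contains the notation and the algebraic tools. In Section 3 we construct extensions along null directions. In Section 4 we construct extensions by solving a Cauchy problem, which disposes of the ruled case. Theorem A is proved in Section 5, and Theorems B and C in Section 6.

## 2. Preliminaries

This section has three parts: flat bilinear forms, horizontal bundles, and the complexified second fundamental form.

All arguments are local. We pass without comment to smaller open sets on which the families of subspaces considered are smooth subbundles, and on which a given semialgebraic condition holds everywhere or nowhere.

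Call $f$ *inextensible* if no nonempty open subset has a Kähler extension (a minimal one, if $f$ is minimal). It suffices to prove the rank bounds for inextensible $f$. Indeed, a maximal disjoint family of connected open sets satisfying (i) or (ii) then has dense union.

### 2.1. Flat bilinear forms

Inner products are complex bilinear, and $\beta(A,T)$ denotes the span of the values of $\beta$. A bilinear form $\beta:A\times T\to W$ is *flat* if
$$\langle\beta(a,X),\beta(b,Y)\rangle=\langle\beta(a,Y),\beta(b,X)\rangle .$$
Write $\beta_X=\beta(\cdot,X)$. We use three known facts.

**(F1)** (Moore [Mo].) If $\beta$ is flat and $\beta_X$ has maximal rank, then $\beta(\ker\beta_X,T)\subset\operatorname{Im}\beta_X\cap(\operatorname{Im}\beta_X)^\perp$.

**(F2)** (Macaulay; see [BH, 4.2.10].) Write $u=\binom{a+1}2+b$ with $0\le b\le a$. The cubic forms whose partial derivatives lie in a given $u$-dimensional space of quadratic forms span a space of dimension at most $\mathsf m(u)=\binom{a+2}3+\binom{b+1}2$.

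For $u=0,\dots,5$ we have $\mathsf m(u)=0,1,2,4,5,7$. In general, $\mathsf m(u)-u\le\frac16(a^3+3ab)\le\frac16(2u)^{3/2}$.

**(F3)** ([CCD, Proposition 10], in complex form.) If the values of a symmetric flat form span a nondegenerate space of dimension $u\le 11$, then its kernel has codimension at most $u$.

### 2.2. The horizontal structure

Regard $\mathcal T=TM\otimes\mathbb C=V\oplus\bar V$, with $V=T^{1,0}M$, as a subbundle of $M\times\mathbb C^{2n+p}$. Let $\partial$ be the ordinary derivative. For a subbundle $F$, let $F'$ be spanned by the sections of $F$ and their derivatives.

A subbundle $E$ is *horizontal* if $E\perp E'$. In this case
$$\beta:E\times\mathcal T\to E^\perp/E,\qquad \beta(e,X)=\partial_Xe \bmod E,$$
is flat, as follows by differentiating $\langle\partial_Ye,e'\rangle=0$. Its left kernel is denoted by $\mathcal N(E)$. If $z$ and $dz$ take values in $E$, then
$$\beta(\partial_Xz,Y)=\beta(\partial_Yz,X).\tag{1}$$

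Since $M$ is Kähler, $V$ is horizontal. Its form $\beta$ is the second fundamental form $\alpha$, with parts $S=\alpha|_{V\times V}$ and $H=\alpha|_{V\times\bar V}$. Let $\vartheta:\mathcal T\to V$ be the projection, viewed as a vector-valued $1$-form. Then $df=\vartheta+\bar\vartheta$, and $\Omega=d\vartheta$ is the $(1,1)$-form $\Omega(\bar Y,X)=H(X,\bar Y)$.

**Lemma 1.** *Let $g:N^{2m}\to\mathbb R^{2n+p}$ be an immersion with $dg=\hat\vartheta+\bar{\hat\vartheta}$. Assume that the image of $\hat\vartheta$ is isotropic, has dimension $m$, and is orthogonal to the values of $d\hat\vartheta$. Then $N$ is Kähler, with $T^{0,1}N=\ker\hat\vartheta$.*

*Proof.* The form $d\hat\vartheta$ is imaginary, so its values span a nondegenerate space orthogonal to the images of $\hat\vartheta$ and $\bar{\hat\vartheta}$. For $X,Y\in\ker\hat\vartheta$, the vector $\hat\vartheta[X,Y]=-d\hat\vartheta(X,Y)$ therefore vanishes. The induced metric is Hermitian, and its fundamental form is a constant multiple of the closed form $\langle\hat\vartheta\wedge\bar{\hat\vartheta}\rangle$. ∎

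In all our constructions $d\hat\vartheta$ is a pullback of $\Omega$. Minimality is equivalent to $\Omega=0$ (see the proof of Lemma 3), so they all preserve minimality. The first construction is the usual ruled extension; compare [DF, CD1].

**Lemma 2.** *If $E\supsetneq V$ is horizontal and $E=V+\mathcal N(E)$, then $f$ has a local Kähler extension.*

*Proof.* Apply Lemma 1 to $\hat\vartheta=\vartheta+d\xi$ near the zero section of a complement of $\mathcal N(E)\cap V$ in $\mathcal N(E)$, where $\xi$ is the tautological vector. The image of $\hat\vartheta$ is $E$. ∎

### 2.3. The complexified second fundamental form

Put
$$\mathcal H=H(V,\bar V),\qquad K=\ker H\subset V,\qquad s=\dim\mathcal H,\qquad s_0=\dim V/K.$$
The space $\mathcal H$ is invariant under conjugation, hence nondegenerate. The closed form $\Omega$ has kernel $K+\bar K$, so it descends to the leaf space of this distribution. In particular, $\mathcal H$ and $\mathcal K:=(\mathcal H')^\perp$ are constant along the leaves.

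For $e\perp\mathcal H$, let $\beta_1(e,X)$ be the $\mathcal H$-component of $\partial_Xe$. It vanishes for $X\in K+\bar K$, and its left kernel is $\mathcal K$. For horizontal $E\supset V$ we write
$$\beta=\beta_0+\beta_1,\qquad E_K=E\cap\mathcal K.$$
Note that $V_K=K$. Part (c) of the next lemma is due to Florit, Hui and Zheng [FHZ].

**Lemma 3.** *At each point there are a decomposition $V/K=\bigoplus V_i$ into "blocks" and an orthogonal decomposition $\mathcal H=\bigoplus\mathcal H_i$ with the following properties.*

*(a) $\beta_1(V_i,\mathcal T)=H(V_i,\bar V_i)=\mathcal H_i$, and $\beta_1(V_i,V_j+\bar V_j)=0$ for $i\ne j$.*

*(b) There are maps $\sigma_i:\bar V_i\to V_i$, each zero or invertible, such that every linear $\mu:\bar V\to V/K$ with $H(\mu\bar X,\bar Y)$ symmetric vanishes on $\bar K$ and equals $\sum c_i\sigma_i$ for some scalars $c_i$.*

*(c) $s_0\le s$. If $s_0=s$, then $\beta_1|_{V\times V}$ is flat.*

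*Proof.* Flatness gives $\langle H(X,\bar X),H(Y,\bar Y)\rangle=|H(X,\bar Y)|^2$. Hence the component $h$ of $H$ along the mean curvature vector is positive definite on $V/K$. In particular, $f$ is minimal exactly when $H=0$.

The components of $H$ along real normal vectors $\nu$ define $h$-self-adjoint operators $H_\nu$. Split $V/K$ into orthogonal irreducible subspaces $V_i$ for these operators. Then (a) follows from flatness.

In (b), $\mu$ clearly kills $\bar K$. For $X\in V_i$ and $Y\in V_j$ we have $H(\mu\bar X,\bar Y)\in\mathcal H_i\cap\mathcal H_j$, so $\mu$ preserves the blocks. Viewing $\mu$ as an antilinear map,
$$h(H_\nu\mu X,Y)=h(H_\nu\mu Y,X)=h(\mu Y,H_\nu X)=h(\mu H_\nu X,Y).$$
Schur's lemma now gives (b).

For (c), take a generic $Y\in V_i$. By (F1), if $X\in V_i$ and $H(X,\bar Y)=0$, then the real vector $H(X,\bar X)$ is null, so $X=0$. Thus $\dim V_i\le\dim\mathcal H_i$. If equality holds, the operators $H_{\bar Y}^{-1}H_{\bar W}$ commute by flatness. For a common eigenvector $X$, the map $H(X,\cdot)$ has rank one, so $\mathbb CX$ splits off and equals $V_i$. Hence $s_0=s$ makes every block a line, and flatness of $\beta_1|_{V\times V}$ follows from (a). ∎

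We will twice use the following description of $M$. Let $D\subset K$ with $D+\bar D$ integrable, and let $\mathcal G\supset D$ be constant along its leaves. Let $B\subset M$ be a complex transversal, with projection $\pi:M\to B$. Since $\Omega=\pi^*\Omega$,
$$\vartheta=\pi^*\vartheta+d\Psi_0,\qquad\Psi_0|_B=0.\tag{2}$$
Integration along the leaves shows that $\Psi_0\in\mathcal G$. So $(\pi,\Psi_0)$ locally embeds $M$ in the total space of $\mathcal G|_B$, and pulls $\vartheta+d\xi$ back to $\vartheta$.

Now put
$$R=V'\cap(V')^\perp,\qquad P=V'/R=\mathcal H\oplus P_0,\qquad \ell=\dim R/V,\qquad q=\dim P,$$
where $P_0\perp\mathcal H$. Then $q+2\ell\le p$. For $V\subset E\subset R$, define
$$D(E)=\{Z\in V:\alpha(Z,\mathcal T)\subset E\}\subset K,\qquad d(E)=\dim D(E)/D(V).$$
With $k=\dim V/D(R)$, the rank is $r=k+d(R)$.

**Lemma 4.** *Let $V\subset E\subset R$ satisfy $E'=V'$ and $E=V+E_K$. Put*
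$$E^\circ=E\cap(V'')^\perp=\{e\in E:\beta(e,\mathcal T)\subset R/E\},\qquad m=\dim E/E^\circ .$$
*Let $\rho$ be the maximal rank of $\beta_X:E_K\to P_0$ for $X\in V$. Then, for some integer $0\le\tau\le\min\{\rho,q-s-\rho\}$,*
$$m\le q-(s-s_0)+\mathsf m(\tau)-\tau .$$

*Proof.* Choose $X$ attaining $\rho$. Let $N$ be the kernel of $\beta_X$ on $E_K/E^\circ$, and let $\tau$ be the dimension of $\beta(N,V)\subset P_0$. The bounds on $\tau$ follow from (F1).

For $e\in N$, the tensor $\langle\beta(e,\cdot),S(\cdot,\cdot)\rangle$ is a cubic form on $V$. If it vanishes, then $\beta(e,V)\perp V'$. By flatness also $\beta(e,\bar V)\perp V'$, so $e\in E^\circ$. Thus (F2) gives $\dim N\le\mathsf m(\tau)$, and $m\le s_0+\rho+\mathsf m(\tau)$. ∎

The inequality $k\le q$ below is the pointwise theorem of [CD2].

**Corollary 5.** *We always have $k\le q+\frac16q^{3/2}$. If $q\le11$, then $k\le q$. If in addition $s=s_0$, the kernel $D^\circ$ of $\beta_0:V\times V\to P_0$ has codimension at most $q-s$.*

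*Proof.* The first claim is Lemma 4 for $E=V$. Let $q\le 11$. If $s=s_0$, then $\beta_0$ is flat on $V\times V$, so (F3) applies, and $D(R)=K\cap D^\circ$. If $s>s_0$, then $s\ge3$. Hence $\tau\le4$, and Lemma 4 gives $k\le q$. ∎

## 3. Extensions along null directions

A horizontal bundle $E\supset V$ is *admissible* if $E=V+E_K$ and $\beta_0(E,\bar V)=0$. It is *good* if, in addition, $V\subsetneq E\subset R$, $E'=V'$, and $E$ is constant along $D(E)$. We first extract extensions from admissible bundles, and then construct such bundles.

**Proposition 6.** *Let $f$ be inextensible, let $E$ be admissible, and put $D=\{Z\in K:\partial_ZE\subset E\}$. On an open dense set the following hold.*

*(a) If $e\in D'$ and $\beta_0(e,\mathcal T)$ is isotropic, then $e\in V$. When $H=0$, this holds for all $e\in E$.*

*(b) Let $Q$ be the quotient of $\beta_0(E,\mathcal T)$ by its radical. For generic $X\in V$, the map $D\to Q$, $Z\mapsto\beta_0(\partial_XZ,X)$, has kernel contained in $D(V)$.*

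*Proof.* **Step 1: auxiliary bundles.** The distribution $D+\bar D$ consists of the vectors of $K+\bar K$ along which $E$ and $\bar E$ are constant. So it is integrable. By symmetry of $\alpha$, we have $D'\subset E$.

The bundle $\mathcal T_2=\{X:\beta_0(E,X)=0\}$ contains $\bar V$, meets $K$ in $D$, and is stable under brackets with $D+\bar D$. Put
$$D^+=D+\partial_{\bar V}D\subset V,\qquad \mathcal T_1=\bar V+D^+=\bar V+D+[\bar V,D]\subset\mathcal T_2,$$
$$\bar V_0=\{\bar W\in\bar V:\partial_{\bar W}D\subset D\}.$$
Then $D^+\cap K=D$ and $\beta_0(D^+,\mathcal T)=0$.

By (1), Lemma 3(b) applies to $\bar Y\mapsto\partial_{\bar Y}Z \bmod K$. Hence $D^+$ projects onto a sum of blocks, and $V_0$ is the preimage of the sum of the other blocks. Write $\mathcal H=\mathcal H^+\oplus\mathcal H^0$ accordingly. Evaluating $d\Omega=0$ on $D^+\times V_0\times\bar V_0$ gives $\partial_{D^+}\mathcal H^0\subset\mathcal H$.

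We claim that
$$[\bar V_0+D,\mathcal T_1]\subset\mathcal T_1,\qquad[\mathcal T_1,\mathcal T_1]\subset\mathcal T_2.\tag{3}$$
For $\bar V_0$, the first inclusion follows from $[\bar V_0,\bar V+D]\subset\bar V+D$ and the Jacobi identity. For $Z\in D$, $u\in D^+$ and $W\in V_0$, the equation $\mathcal L_Z\Omega=0$ gives
$$\Omega([Z,u],\bar W)=-\Omega(u,[Z,\bar W])\in\mathcal H^0\cap\mathcal H^+=0.$$
So $[Z,u]\in(D^++K)\cap\mathcal T_2=D^+$.

For the second inclusion, take $u\in D^+$, $Y\in\mathcal T_1$ and $e\in E_K+V_0$. Then $\partial_ue\in E$ and $\partial_Ye\in E+\mathcal H^0$, so $\partial_{[u,Y]}e\in E+\mathcal H$. Since $E=E_K+V_0+D^+$, this proves (3).

Let $\mathcal E$ be the largest subbundle of $E$ stable under $\partial_{\bar V_0}$, and put $\mathcal G=\mathcal E\cap\mathcal K$. Clearly $D'\subset\mathcal E$. Since $\beta_1(\mathcal E,\bar V_0)=0$, we have $\mathcal E=\mathcal G+D^+$.

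For $\xi\in\mathcal G$ and $W\in V_0$, Lemma 3(b) places the class of $\partial_{\bar W}\xi$ in $E/E_K=V/K$ inside $V_0/K$. This class also comes from $D^+$, so it is zero. Thus $\mathcal G$ is stable under $\partial_{\bar V_0}$. By (3), so is $\mathcal G+\partial_{\mathcal T_1}\mathcal G\subset E$. Hence
$$\partial_{\mathcal T_1}\mathcal G\subset\mathcal E .$$
In particular, $\mathcal G$ is constant along $D+\bar D$.

**Step 2: a complex manifold containing $M$.** Use (2) to embed $M$ in the total space $\tilde M$ of $\mathcal G|_B$, with $\hat\vartheta=\vartheta+d\xi$. Let $\tilde{\mathcal T}_i$ consist of the complex tangent vectors projecting into $\mathcal T_i$.

Near the zero section, $\hat\vartheta$ maps $\tilde{\mathcal T}_1$ onto $\mathcal E$. Let $\mathcal L$ be the kernel. On the zero section, $\mathcal L$ is the sum of the $(0,1)$-spaces of $B$ and of the fibre. There it is also the kernel of $\hat\vartheta$ on $\tilde{\mathcal T}_2$, because $\mathcal G\cap V\cap\mathcal T_2=D$. By semicontinuity, the two kernels agree nearby.

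For $X,Y\in\mathcal L$ we have $\hat\vartheta[X,Y]=-\Omega(X,Y)\in\mathcal H\cap\mathcal H^\perp=0$. With (3), this shows that $\mathcal L$ is involutive. By the Newlander–Nirenberg theorem, $\tilde M$ is a complex manifold near the zero section. Both $M$ and the fibres are complex submanifolds, and $\hat\vartheta$ has type $(1,0)$.

The quadratic differential $\langle\hat\vartheta,\hat\vartheta\rangle$ is holomorphic, since Lie derivatives of $\hat\vartheta$ along $\mathcal L$ take values in $\mathcal H$. At $x+\xi$, with $x\in M$ and $\xi\in\mathcal G_x$, it equals $\langle\beta(\xi,\cdot),\beta(\xi,\cdot)\rangle$. Identify a neighbourhood of $M$, by $(x,\xi)\mapsto x+\xi$, with a neighbourhood of the zero section in a complement of $D$ in $\mathcal G$. The zero set $\mathcal Z$ of the differential is then an analytic set and a smooth family of cones, cut out by quadrics.

**Step 3: proof of (a).** Suppose that, over an open set, each cone contains a vector outside $V$. Stratify $\mathcal Z$ by iterated singular loci. The strata are invariant under scaling, because the regular points of an analytic set are exactly those where it is a smooth submanifold. By Sard's theorem, some stratum submerses onto $M$ at a point $\xi_0\notin V$. Let $\Sigma$ be a small slice of this stratum through $\xi_0$, transversal to the scaling orbits.

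Choose holomorphic coordinates $(z,w)$ with $M=\{w=0\}$ and $dw_1(\xi_0)\ne0$. The fibres are complex, so $w(x+t\xi)=t\,\phi(x,\xi,t)$ with $\phi$ smooth. Near $t=0$, the map
$$(z,w_1,\phi_2/\phi_1,\phi_3/\phi_1,\dots)$$
embeds $\Sigma\times\mathbb C$. Its image is a complex submanifold where $t\neq0$, hence everywhere by continuity, and $(z,w_1)$ is a submersion on it.

A holomorphic section of this submersion gives a complex manifold
$$N=\{w_a=w_1\sigma_a(z,w_1),\ a\ge2\}\subset\mathcal Z.$$
It contains $M$ as a hypersurface and is tangent to $\xi_0\notin V$. By Lemma 1 it is a Kähler extension, a contradiction.

This proves (a) for $e\in\mathcal G$, and hence for $e\in\mathcal G+D^+\supset D'$. If $H=0$, then $\mathcal G=E$.

**Step 4: proof of (b).** For $Z,Z'\in D$, the tensor
$$q_{ZZ'}(X,Y,U,W)=\langle\beta_0(\partial_XZ,Y),\beta_0(\partial_UZ',W)\rangle$$
is totally symmetric, by (1) and flatness on $\mathcal G$. It vanishes if an argument lies in $\bar V$.

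Choose $X$ so that the map in (b) has maximal rank, and let $Z$ be in its kernel. Given $Y\in V$, choose $Z_t\to Z$ in the kernels of the maps associated with $X_t=X+tY$. Then
$$q_{ZZ_t}(X,X,\cdot,\cdot)=0=q_{ZZ_t}(X_t,X_t,\cdot,\cdot).$$
So $q_{ZZ_t}$ vanishes on the span of $X$ and $X_t$, which contains $Y$ when $t\ne0$. Letting $t\to0$ gives $q_{ZZ}=0$. By (a), $\partial_YZ\in V$ for all $Y$, that is, $Z\in D(V)$. ∎

For inextensible $f$, part (b) has two consequences. If an admissible $E$ is constant along $D(E_1)$, then
$$d(E_1)\le p-2\dim E/V.\tag{4}$$
If $E$ is good, then $Q=P_0$, and with $\rho$ as in Lemma 4,
$$d(E)\le\rho\le q-s.\tag{5}$$

We turn to the construction of admissible bundles. Let $\mathcal D$ be a subbundle with $V+\mathcal D'\subset E$. At each point, the differentials of sections of $\mathcal D$ form a space $\mathfrak t\subset\operatorname{Hom}(\mathcal T,E/V)$. A linear map $\psi:E/V\to S^2\mathcal T^*$ is *compatible* with $\mathfrak t$ if $\psi(CX)(Y,U)$ is totally symmetric for each $C\in\mathfrak t$. We call $\mathfrak t$ *rigid* if only $\psi=0$ is compatible with it.

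- **(R1)** If $\mathfrak t$ is rigid, the images of the elements of any subspace of codimension at most one span $E/V$. Otherwise $\lambda\circ\mathfrak t\subset\mathbb C\theta$ for some nonzero linear forms $\lambda$ and $\theta$, and $\lambda\otimes\theta^2$ is compatible.
- **(R2)** Suppose that for every quotient $L$ of $E/V$ of dimension $u>0$, the image of $\mathfrak t$ in $\operatorname{Hom}(\mathcal T,L)$ has dimension greater than $\mathsf m(u)$. Then $\mathfrak t$ is rigid, by (F2).
- **(R3)** If that dimension always exceeds $u(u+1)/2$, and $E\subset V'$, then $E'=V'$. Indeed, for $\eta\perp V'$, let $u$ be the rank of $e\mapsto\langle de,\eta\rangle$. By the symmetry of second derivatives, the image of $\mathfrak t$ consists of quadratic forms in $u$ variables. So $u=0$.

**Lemma 7.** *Let $F$ be admissible with $F''=V''$. Let $\mathcal D\subset F\cap(V'')^\perp$ and $E=V+\mathcal D'$. If $\mathfrak t$ is rigid, then $E$ is horizontal, $E''=V''$, $E=V+E_K$, and $\beta_0(E,\bar V)\perp V'$.*

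*Proof.* We have $E\perp V'$ and $E'\subset F''=V''$. For $\eta\perp V''$, the map $\psi(e)(X,Y)=\langle\partial_X\partial_Ye,\eta\rangle$ is compatible, hence zero. Thus $E''=V''\perp\mathcal D$. So $E'\perp\mathcal D'$, and $E$ is horizontal.

For $z\in\mathcal D\subset F_K$, let $\mu_z\bar Y$ be the class of $\partial_{\bar Y}z$ in $F/F_K=V/K$. By (1) and Lemma 3(b),
$$\beta_1(\partial_Xz,\bar Y)=\beta_1(\mu_z\bar Y,X),\qquad\mu_z=\sum c_i(z)\sigma_i.\tag{6}$$
For each $i$, (R1) says that $E$ is spanned by $V$ and the vectors $\partial_Xz$ with $c_i(z)=0$. The latter satisfy $\beta_1(\partial_Xz,\bar V_i)=0$. Therefore there is a linear map $\varpi:E\to V/K$ such that
$$\chi(e,X):=\beta_1(e,X)-\beta_1(\varpi e,X)$$
vanishes for $X\in\bar V$. It also vanishes for $e\in V$.

We claim that $\chi(\partial_Xz,U)$ is symmetric in $X,U$. With $C=\varpi\circ dz$, we must show that $\beta_1(CX,U)$ is symmetric. If an argument lies in $\bar V$, this is (6). On $V$, equation (6) shows that $C$ kills $K$, preserves the blocks, and vanishes on those with $\mu_z=0$. On any other block, define a symmetric form $b$ by $b(X,\mu_z\bar Y)=H(X,\bar Y)$. Then (6) reads $\beta_1(X,U)=b(CX,U)$. So $C$ is $b$-self-adjoint, and $\beta_1(CX,U)=b(C^2X,U)$ is symmetric.

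Fix $\bar Y$ and put $\psi(e)(X,U)=\langle\chi(e,X),H(\vartheta U,\bar Y)\rangle$. For $e\in\ker\varpi$ and $X,U\in V$, flatness gives
$$\psi(e)(X,U)=\langle\beta(e,\bar Y),S(X,U)\rangle .$$
So $\psi(e)$ is symmetric, and $\psi$ is compatible by the claim. Hence $\psi=0$. The two expressions for $\psi$ give $\chi=0$ and $\beta_0(E,\bar V)\perp V'$. ∎

**Lemma 8.** *Let $V\subset E\subset R$ satisfy $\partial_{\bar V}E\subset R+\mathcal H$. For $Y\in V$, let $\phi:E\to R/E$ be induced by $\partial_{\bar Y}$ modulo $\mathcal H$, and let $E^\phi/E$ be its image. If the class of $Y$ lies in one block, then*
$$d(E^\phi)-d(E)\ge d(E)-d(\ker\phi)-1 .$$
*For any $Y$ with $\partial_{\bar Y}D(E)\subset K$, the inequality holds without the term $-1$.*

*Proof.* For $Z\in D(E)$ we have $\partial_X\partial_{\bar Y}Z\equiv\phi(\partial_XZ)$ modulo $E+\mathcal H$. By Lemma 3(b), the condition $\partial_{\bar Y}Z\in K$ defines a subspace of codimension at most one. On it, $Z\mapsto\partial_{\bar Y}Z$ maps into $D(E^\phi)/D(E)$, with kernel inside $D(\ker\phi)$. ∎

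The choice of $E_*$ below is modelled on the Harder–Narasimhan filtration.

**Proposition 9.** *Let $\kappa$ be an integer with $\kappa u>\mathsf m(u)$ for $1\le u\le\ell$. Among the spaces $V\subset E\subset R$ maximizing $d(E)-\kappa\dim E/V$, let $E_*$ have least dimension. Then $E_*$ satisfies the conclusions of Lemma 7 and the hypothesis of Lemma 8. Moreover, some admissible $E\supset E_*$ is constant along $D_*=D(E_*)$.*

*Proof.* For $V\subset E_1\subsetneq E_*$ we have
$$d(E_*)-d(E_1)\ge\kappa\dim E_*/E_1+1.\tag{7}$$
By (R2), the spaces of differentials defined by $D_*$ and by its hyperplanes are rigid. Thus $E_*=V+D_*'$, and Lemma 7 applies with $F=V$. By (1), $\partial_{\bar V}E_*\subset V'$. Hence $\partial_{\bar V}E_*\subset R+\mathcal H$.

Put $\bar V_0=\{\bar Y\in\bar V:\partial_{\bar Y}D_*\subset K\}$. Lemma 8, inequality (7) and maximality give $\beta_0(E_*,\bar V_0)=0$. By (1), $\partial_{\bar V_0}D_*\subset D_*$, so $[\bar V_0,D_*]\subset\bar V+D_*$.

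Consider triples $(F,\mathcal D,E)$ as in Lemma 7, with $D_*\subset\mathcal D$ and $\beta_0(E,\bar V_0)=0$. One is $(V,D_*,E_*)$. Choose one with $E$ of maximal rank.

*The bundle $E$ is admissible.* Put
$$\tilde{\mathcal D}=(\mathcal D+\partial_{\bar V}\mathcal D)\cap\mathcal K\subset F,\qquad\tilde E=E+\partial_{\bar V}E_K .$$
By (1) and Lemma 7, $\tilde{\mathcal D}'\subset\tilde E\perp V'$. Hence $\tilde{\mathcal D}\perp V''$. Commuting derivatives gives $\partial_{\bar V_0}\tilde E\subset\tilde E+\mathcal H$.

Let $\psi$ be compatible for $\tilde{\mathcal D}$. It vanishes on $E$. Take $Y$ whose class lies in one block, with $\bar Y\notin\bar V_0$, and put $\phi=\beta_0(\cdot,\bar Y)$. By (1), $\psi\circ\phi$ is compatible with all $dz$, $z\in\mathcal D$, for which $\mu_z\bar Y=0$. These include a hyperplane of $D_*$, so $\psi\circ\phi$ vanishes on $E_*$. It is therefore also compatible with $dZ$ for all $Z\in D_*$. Some such $Z$ has $\mu_Z\bar Y\neq0$. So $\psi\circ\phi$ is compatible with all of $\mathfrak t$, and vanishes.

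Thus $\psi=0$, and by (R1) the triple $(F,\tilde{\mathcal D},\tilde E)$ is of the kind considered. Maximality gives $\tilde E=E$.

*The bundle $E$ is constant along $D_*$.* Now put
$$\tilde{\mathcal D}=\mathcal D+\partial_{D_*}\mathcal D\subset E,\qquad\tilde E=E+\partial_{D_*}E=V+\tilde{\mathcal D}'.$$
Since $\partial_{D_*}V''\subset E_*''=V''$, we have $\tilde{\mathcal D}\perp V''$. Since $E$ is admissible and $[\bar V_0,D_*]\subset\bar V+D_*$, we have $\partial_{\bar V_0}\tilde E\subset\tilde E+\mathcal H$.

A map $\psi$ compatible for $\tilde{\mathcal D}$ vanishes on $E$. By (1), each $\psi\circ\beta(\cdot,Z)$ with $Z\in D_*$ is compatible with $\mathfrak t$, so $\psi=0$. Hence $(E,\tilde{\mathcal D},\tilde E)$ is again such a triple, and $\tilde E=E$. ∎

## 4. Extensions by a Cauchy problem

The next result applies when Lemma 2 fails by one dimension. The immersion need not be analytic, so we use an evolution equation that differentiates only along the complex leaves of $K$.

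**Proposition 10.** *Let $E$ be good, with $\dim R/E\le1$, and put $\mathcal N=\mathcal N(E)$. Assume that $V+\mathcal N$ is the kernel of a nonzero linear form $\lambda$ on $E$. For $z\in\mathcal N$, define $\lambda_z\in V^*$ by $\lambda_z(X)=\lambda(\partial_Xz)$. Assume that:*

*(i) the $\lambda_z$ span a space of dimension at least $3$, and their restrictions to $K$ span a space of dimension at least $2$;*

*(ii) $\dim E^\circ/\mathcal N\le1$.*

*Then $f$ has a local Kähler extension.*

*Proof.* **Step 1: the equation.** Put $D=D(E)=\mathcal N\cap V$. By (1), $\partial_X\mathcal N\subset\mathcal N$ for $X\in D+\bar K$. Take a complex transversal $B$ to $D$ through a point $b_0$, and put $T=T^{1,0}B$ and $K_B=K\cap T$.

Choose coordinates $(y,w)$ on $B$, with $y$ constant and $w$ holomorphic on the leaves of $K_B+\bar K_B$. Let $Y_i=\partial/\partial w_i$, and choose a frame $z_a$ of $\mathcal N$ that is holomorphic in $w$. By (i), we may assume that $\lambda_{z_a}(Y_i)=\delta_{ai}$ at $b_0$ for $i=1,2$ and all $a$.

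Let $\Phi$ be the leafwise primitive of $\vartheta$ vanishing at $w=0$, and put $\xi=\partial_{Y_1}z_1$. Then the vectors $z_a$, $\partial_{Y_i}\Phi$, $\xi$ form a frame of $E_K$. Rescale $\lambda$ so that $\lambda(\xi)=1$, and write $\lambda_a=\lambda_{z_a}$.

For $u_a\in\operatorname{span}\{\partial_{Y_i}\Phi,\xi\}$, define endomorphisms of $E_K/\mathcal N$ by
$$\Theta_a(\partial_{Y_i}\Phi)=\partial_{Y_i}z_a,\qquad\Theta_a\xi=u_a .$$
Identifying $Y_i$ with $\partial_{Y_i}\Phi$, impose
$$[\Theta_a,\Theta_1]Y_1=0\quad(a\ge2),\qquad[\Theta_1,\Theta_2]Y_2=0.\tag{8}$$
This is a square linear system for the $u_a$. Its homogeneous part is
$$\lambda_1(Y_1)u_a=\lambda_a(Y_1)u_1,\qquad\lambda_2(Y_2)u_1=\lambda_1(Y_2)u_2,\tag{9}$$
which has only the zero solution near $b_0$.

Compute all coefficients after a fixed linear projection onto $(E_K)_{b_0}$. Then $u_a$ is a holomorphic function of $(z,\partial_wz,\partial_w\Phi)$, defined for all nearby values of these arguments. By the Cauchy–Kovalevskaya theorem with parameters $y$, the system
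$$\partial_t\Phi=\xi=\partial_{Y_1}z_1,\qquad\partial_tz_a=u_a\tag{10}$$
has a solution with our initial data, holomorphic in $(w,t)$ and smooth in $y$. It takes values in the linear space $\mathcal K(y)$, since the system preserves that space.

Put $\Psi=\Phi-\Phi|_{t=0}$ and $\vartheta_t=\vartheta+d_B\Psi$. Let $E_t\perp\mathcal H$ be the bundle spanned by the $z_a$, $\vartheta_t(T)$ and $\xi$. We prove the following by induction on $j$.

$(H_j)$ *Modulo $t^j$, the forms $\vartheta_t$ and $d_Bz_a$ take values in $E_t$, and $E_t$ is horizontal over $B$.*

The case $j=1$ holds by assumption.

**Step 2: algebra modulo $t^j$.** Assume $(H_j)$. Fix a point of $B$ and work over $\Lambda=\mathbb C[t]/(t^j)$. Let $A$ be the quotient of $E_t$ by the span of the $z_a$. Identify $T\otimes\Lambda$, still written $T$, with its image under $\vartheta_t$. Then $A=T\oplus\Lambda\xi$, and $\lambda$ denotes the coefficient of $\xi$. Put $C_aX=\partial_Xz_a\in A$ and $\lambda_a=\lambda\circ C_a|_T$.

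The form $\beta:A\times(T+\bar T)\to E_t^\perp/E_t$ is flat, and
$$\beta(C_aX,Y)=\beta(C_aY,X),\qquad\beta(\vartheta_tY,X)-\beta(\vartheta_tX,Y)=\Omega(X,Y).\tag{11}$$
Both $\beta(A,K_B)$ and $\beta(K_B+\Lambda\xi,T+\bar T)$ are orthogonal to $\mathcal H$.

Extend $\Theta_a$ to $A$ by $\Theta_a|_T=C_a|_T$. This agrees with Step 1, because $C_aK_B$ comes from $E_t\cap\mathcal K$. Extend $\beta|_{A\times T}$ to a symmetric form $\hat\beta$ on $A$ by $\hat\beta(\xi,\xi)=\beta(u_1,Y_1)$.

**Claim.** *For $X\in T+\bar T$,*
$$\hat\beta(\xi,C_aX)=\beta(u_a,X),\qquad\hat\beta(\xi,\vartheta_tX)=\beta(\xi,X),\tag{12}$$
*and $\langle\hat\beta(\xi,e),\beta(e',X)\rangle$ is symmetric in $e,e'\in A$.*

To show that a finite family over $\Lambda$ vanishes, we look at its coefficients of the lowest power of $t$ that occurs in the family. We mark these by a superscript $0$. Any linear relation satisfied by the family gives a relation among them at $t=0$.

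At $t=0$, put $\mathcal U=E^\circ/\mathcal N$. Admissibility gives $\beta(\mathcal U,\bar T)=0$. By (ii) and $\dim R/E\le 1$, there are $0\ne\theta\in T^*$ and an injective linear map $\eta$ such that
$$\beta(e,X)=\theta(X)\eta(e)\qquad(e\in\mathcal U,\ X\in T).$$

*(a) The directions in $T$.* Let $g$ be any of the symmetric forms $g(e,e')=\langle\beta(e,U),\beta(e',W)\rangle$, with $U,W\in T+\bar T$. By flatness and (11), $g(C_aX,C_cY)$ is symmetric in $X,Y\in T+\bar T$, and $g(C_aX,Y)$ is symmetric in $X,Y\in T$. At $t=0$, the condition $g(e,T)=0$ for all $g$ means that $e\in\mathcal U$.

For $b=g$ or $b=\hat\beta$, put $\epsilon_a^b(X)=b(u_a,X)-b(\xi,\Theta_aX)$. Then
$$b(\Theta_ae,X)-b(e,\Theta_aX)=\lambda(e)\epsilon_a^b(X)\qquad(e\in A,\ X\in T).$$
With $\Gamma_{ac}=[\Theta_a,\Theta_c]|_T$, this yields
$$b(\Gamma_{ac}X,Y)=\lambda_c(X)\epsilon^b_a(Y)-\lambda_a(X)\epsilon_c^b(Y).\tag{13}$$
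This identity holds for all $X,Y\in T$ if $b=g$, and for $X=Y$ if $b=\hat\beta$.

By (8) and (13), the $\epsilon^g_a$ solve (9), so they vanish. Hence the $\Theta_a$ are $g$-self-adjoint, and $g(\Gamma_{ac}T,T)=0$.

Now consider the family formed by the $\Gamma_{ac}$ and the $\epsilon_a=\epsilon_a^{\hat\beta}$. The maps $\Gamma^0_{ac}$ take values in $\mathcal U$. As polynomials on $T$,
$$\theta\cdot\eta(\Gamma^0_{ac})=\lambda_c\epsilon_a^0-\lambda_a\epsilon_c^0 .$$
Two of the $\lambda_a$ are independent on $\ker\theta$. Therefore $\epsilon^0_a=\lambda_av+\theta v_a$ for some vectors $v,v_a$, and $\eta(\Gamma_{ac}^0)=\lambda_cv_a-\lambda_av_c$. By (8), the $v_a$ solve (9), so they vanish. Finally, $\epsilon_1(Y_1)=0$ gives $v=0$.

So the family vanishes: the $\Theta_a$ commute on $T$ and are $\hat\beta$-self-adjoint. This proves (12) for $X\in T$. Also
$$\hat\beta(\xi,e)=\beta(\Theta_1e,Y_1)\perp\mathcal H,$$
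and the symmetry in the Claim follows from the $g$-self-adjointness of $\Theta_1$.

*(b) The first identity for $\bar Y\in\bar T$.* Put $v_a=\beta(u_a,\bar Y)-\hat\beta(\xi,C_a\bar Y)$. By (11),
$$\beta(\Theta_ae,\bar Y)=\hat\beta(C_a\bar Y,e)+\lambda(e)v_a.$$
Take $e=\Theta_cX$ with $X\in T$, and antisymmetrize in $a,c$. For $\gamma_{ac}=\Theta_aC_c\bar Y-\Theta_cC_a\bar Y$ we obtain
$$\beta(\gamma_{ac},X)=\lambda_c(X)v_a-\lambda_a(X)v_c .$$
Moreover, $g(\gamma_{ac},X)=g(C_c\bar Y,C_aX)-g(C_a\bar Y,C_cX)=0$. So for the family $(\gamma_{ac},v_a)$ we have $\gamma_{ac}^0\in\mathcal U$. Restricting to $\ker\theta$ gives $v_a^0=0$, and then $\gamma^0_{ac}=0$. Hence $v_a=0$.

*(c) The second identity for $\bar Y\in\bar T$.* Put $b_{\bar Y}(e)=\beta(e,\bar Y)-\hat\beta(e,\vartheta_t\bar Y)$. We must show that $v=b_{\bar Y}(\xi)$ vanishes, and we may assume that the class of $Y$ lies in one block. We know that $v\perp\mathcal H$. Setting $H(\xi,\cdot)=0$, equation (11) gives
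$$b_{\bar Y}(e)=H(e,\bar Y)+\lambda(e)v.$$
By (a), $\langle b_{\bar Y}(e),\beta(e',X)\rangle$ is symmetric in $e,e'$. Taking $e=\xi$ shows that $v\perp\beta(T,T+\bar T)$.

For a $\Lambda$-linear combination $z$ of the $z_a$, put $\nu_z\bar Y=C_z\bar Y-\Theta_z\vartheta_t\bar Y$. By (a) and (b),
$$b_{\bar Y}(\Theta_ze)=\hat\beta(\nu_z\bar Y,e).$$
Expanding and using (11) shows that $b_{\bar Y}(\nu_z\bar W)$ is symmetric in $\bar Y,\bar W\in\bar T$. So is its $\mathcal H$-component $H(\nu_z\bar W,\bar Y)$.

Apply Lemma 3(b) to each coefficient of $t$. It shows that $\nu_z\bar Y\in K_B+\Lambda\xi$ for $z$ in the kernel of a single $\Lambda$-linear form. Such a kernel contains a direct summand of corank one. For $z$ in this summand,
$$\beta(\nu_z\bar Y,X)=\lambda_z(X)v\qquad(X\in T).$$
Consider the family formed by $v$ and these $\nu_z\bar Y$. We have $v^0\perp V'$, and admissibility gives $\beta((\nu_z\bar Y)^0,\bar T)=0$. Hence $(\nu_z\bar Y)^0\in\mathcal U$. By (i), one of these $\lambda_z$ is nonzero on $\ker\theta$ at $t=0$. So $v^0=0$, and then $(\nu_z\bar Y)^0=0$. This proves the Claim.

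**Step 3: conclusion.** Let $e$ be any of $z_a$, $\partial_Xz_a$, $\vartheta_tX$. By (10) and (12),
$$\partial_te\equiv\hat\beta(\xi,e)\pmod{E_t,\ t^j}.$$
These vectors include a frame of $E_t$, so the congruence holds for all sections of $E_t$. The component of $e$ in a fixed complement of $E_t$ therefore has $t$-derivative $O(t^j)$, and so it is $O(t^{j+1})$.

For sections $e,e'$ of $E_t$ we have $\partial_t\langle e,e'\rangle=O(t^j)$. By the symmetry in the Claim,
$$\partial_t\langle\partial_Xe,e'\rangle=\partial_X\langle\partial_te,e'\rangle-\langle\partial_te,\partial_Xe'\rangle+\langle\partial_Xe,\partial_te'\rangle=O(t^j).$$
This proves $(H_{j+1})$. Everything is holomorphic in $t$, so the assertions of $(H_j)$ hold exactly.

On a neighbourhood $N$ of $(b_0,0,0)$ in $B\times\mathbb C\times\mathbb C^{\dim\mathcal N}$, put
$$\hat\vartheta=\vartheta+d\Big(\Psi+\sum\zeta_az_a\Big).$$
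Its image is $E_t$, whose rank is $\frac12\dim_{\mathbb R}N$. Also $d\hat\vartheta=\Omega$, and $\hat\vartheta+\bar{\hat\vartheta}$ is injective at the base point. By Lemma 1, $N$ is a real Kähler submanifold. By (2), it contains a neighbourhood of $b_0$ in $M$ as a holomorphic submanifold. ∎

## 5. Low codimension

*Proof of Theorem A.* Suppose that $f$ is inextensible, $p\le11$ and $r>p$. For $V\subset E\subset R$, put $v(E)=d(E)-2\dim E/V$. Call $E$ a *maximizer* if it maximizes $v$. By Corollary 5,
$$v(R)\ge1+(p-q-2\ell)+(q-k)\ge1.\tag{14}$$
By Lemma 2, no horizontal $E\supsetneq V$ equals $V+\mathcal N(E)$.

Note that if $R$ is admissible and $R'=V'$, then $R$ is good. Indeed, flatness gives $\beta(R,D(R))\perp V'$.

**Step 1.** *Either $R$ is good and $\ell=2$, or there is a good maximizer $E$ with $\dim E/V=1$ such that $E=R$ or $v(E)>v(R)$.*

Assume first that $R$ is a maximizer. Then $d(R)-d(E_1)\ge2\dim R/E_1$ for all $E_1$. By (R2), Lemma 7 applies with $F=V$ and $\mathcal D=D(R)$. Since $\partial_{\bar V}R\subset V'$ by (1), the bundle $R$ is admissible.

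For $Z,Z'\in D(R)$,
$$\beta(\partial_XZ',Z)-\beta(\partial_XZ,Z')=\beta([Z,Z'],X).\tag{15}$$
The left side is orthogonal to $V'$, and the right side lies in $V'/R$. So both vanish. Suppose that a scalar component of $\beta|_{R\times D(R)}$ has rank $u$ and left kernel $E_1$. By the symmetry just proved, its right kernel lies in $D(E_1)$. Hence $d(R)-d(E_1)\le u$, and $u=0$.

Thus $R$ is constant along $D(R)$. By (4) and (14), $2\ell+1\le11-2\ell$, so $\ell\le2$. Now (R3) shows that $R$ is good.

Assume next that $R$ is not a maximizer. Take $E_*\subset E$ from Proposition 9 with $\kappa=2$. Put $u=\dim E_*/V<\ell$ and $d=d(E_*)$. By (4) and (14),
$$2u+2\le d\le11-2\dim E/V.$$
So $u\le2$, and $E_*'=V'$ by (R3). If $u=2$, then $E=E_*$ is good, and (5) gives $6\le d\le q\le5$, which is impossible. Hence $u=1$, $d\ge4$ and $\dim E/V\le3$.

If $E_*$ were not admissible, Lemma 8 would give $v(E_*^\phi)\ge v(E_*)+d-3$, against maximality.

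It remains to show that $E_*$ is constant along $D_*$. Let $\xi$ span $E_*/V$. For $Z\in D_*$, write $dZ\equiv\lambda_Z\xi$ modulo $V$, and put $\phi_Z=\beta(\xi,Z)$. The $\phi_Z$ span a subspace $E_1/E_*$ of $(E\cap R)/E_*$, of dimension $j\le2$. Equation (15) for $E_*$ reads
$$\lambda_{Z'}\phi_Z-\lambda_Z\phi_{Z'}=\beta([Z,Z'],\cdot).$$
Therefore $d(E_1)-d\ge j(d-j)+\binom j2$. This exceeds $2j$ for $j=1,2$. So $j=0$, and $E_*$ is good.

**Step 2.** *It is impossible that $R$ is good and $\ell=2$.*

Use Lemma 4 for $E=R$, where $E^\circ=\mathcal N:=\mathcal N(R)$. Put $A=R/\mathcal N$ and $d=d(R)$, and fix a generic $X\in V$. By (14) and (5),
$$5+q-k\le d\le\rho\le q-s\le7-s.$$
Hence $\tau\le2$ and $m\le q$. Since $R\ne V+\mathcal N$, we have $k<m$. So $d\ge6$ and $s\le1$.

Suppose that $s=0$. Proposition 6(a) gives $\mathcal N\subset V$, so $m=k+2$ and $d=\rho=m=q=7$. Thus $\beta_X:A\to P$ is an isomorphism. By Proposition 6(b), some $Z\in D(R)\setminus D(V)$ has $\partial_XZ=X$ in $A$. Then (1) gives $\beta_X(\partial_YZ)=\beta_X(Y)$ for all $Y\in V$. So $\partial_YZ\in V$, contradicting $Z\notin D(V)$.

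Suppose that $s=1$. Then $d=\rho=k=6$ and $m=q=7$. The map $\beta_X$ is an isomorphism from $A_K=R_K/\mathcal N$ onto $P_0$. Hence $A=A_K\oplus A_H$, where $A_H$ is the line $\ker\beta_0(\cdot,X)$. Flatness gives $\beta_0(A_H,\mathcal T)=0$.

By Proposition 6(b), $D(R)$ maps onto $P_0$. So we can choose a section $\xi$ of $\mathcal N$, not in $V$, with $\partial_X\xi\in A_H$. By (1), $d\xi$ takes values in $A_H$.

Put $E_1=V+\mathbb C\xi=V+\mathcal N$. By Lemma 2, $d\xi$ does not take values in $E_1$. If $d\xi$ vanished on $\bar V$ modulo $\mathcal N$, then (1) would place its image in $A_K\cap A_H=0$. Thus $\partial_{\bar Y}\xi\notin E_1$ for some $Y\in V$.

Lemma 8 for $E_1$ now gives $6-d(E_1)\ge d(E_1)-1$. So the forms $\lambda_Z$ of Proposition 10 for $R$, with $Z\in D(R)$, span a space of dimension $6-d(E_1)\ge3$. Since $K$ is a hyperplane of $V$, that proposition applies, a contradiction.

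**Step 3.** *The second alternative of Step 1 is impossible.*

Put $d=d(E)$ and $j=\dim R/E$. By Lemma 2, $\mathcal N(E)=D(E)$, and the forms $\lambda_Z$ span a space of dimension $d$. By (14) and (5),
$$3+q-k\le d\le\rho\le q-s,\qquad q\le9-2j.\tag{16}$$
The first inequality is strict if $j>0$. In particular, $j\le2$.

*Hypothesis (i) of Proposition 10 holds.* Suppose first that $s=s_0$, and take $Y\in D^\circ$. By flatness, $\beta_0(E,Y)\subset R/E$. By (1) and Proposition 6(a), $\partial_YZ\in V$ for $Z\in D(E)$. So every $\lambda_Z$ vanishes on $D^\circ$. By Corollary 5, $K+D^\circ$ has codimension at most $q-k$ in $V$. The restrictions of the $\lambda_Z$ to $K$ therefore span a space of dimension at least $d-(q-k)\ge3$.

Suppose now that $s>s_0$ and that (i) fails. Then $d\le s_0+1\le s$, so $2d\le q$. By (16), $j=0$ and $d\in\{3,4\}$. In Lemma 4 we have $m=k+1$ and $\tau\le9-2d$. That lemma gives $q-k\ge1$ if $d=3$, and $q-k\ge2$ if $d=4$. Both contradict (16).

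*The case $j=0$.* Here $E^\circ=\mathcal N(E)$, so Proposition 10 applies.

*The case $j=1$.* Since $v(E)>v(R)$, we have $d(R)-d\le1$, and hence $\dim E^\circ/\mathcal N(E)\le2$. Proposition 10 applies unless this dimension is $2$.

In that case, consider $\mathcal D=E^\circ$ and its space $\mathfrak t\subset\operatorname{Hom}(\mathcal T,R/V)$. The image of $\mathfrak t$ has dimension $2$ for the quotient $R/E$, and at least $d\ge4$ for every other nonzero quotient. By (R2), (R3) and Lemma 7 with $F=E$, the bundle $R$ is admissible and $R'=V'$. This contradicts Step 2.

*The case $j=2$.* Now $q\le5$, $d\ge4$, $\tau\le1$ and $m\le q$. If $s=0$, then $E^\circ\subset V$ by Proposition 6(a). So $k\le q-1$, and $d\ge5$ by (16). But the $\lambda_Z$ vanish on $D^\circ=D(R)$, whence $d\le k\le4$, a contradiction.

Therefore $s=1$, $d=\rho=4$ and $q=5$. By (14), we get $k=q$, $R^\perp=V'$ and $d(R)-d=3$.

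The skew form $\langle\partial_X\eta,\eta'\rangle$ on $R$ descends to the plane $R/E$, where it equals $\theta(X)\det(\eta,\eta')$ for some linear form $\theta$. For $Z\in D(R)$, the expression $\theta(X)\det(\partial_YZ,\eta')$ is symmetric in $X,Y$. If $\theta\ne0$, this gives $dZ\in\theta\otimes R/E$ and $d(R)-d\le2$. So $\theta=0$, and $R$ is horizontal.

Since $\rho=\dim P_0$ and $s=1$, the map $\beta_X:R\to R^\perp/R=P$ is onto for generic $X\in\mathcal T$. By flatness its kernel is $\mathcal N(R)$, which thus has codimension $q=k$. Hence $R=V+\mathcal N(R)$, the final contradiction. ∎

## 6. Arbitrary codimension

*Proof of Theorem B.* Let $f$ be inextensible, and put $\kappa=\lfloor\sqrt{2\ell}/3\rfloor+2$. Then $\kappa u>\mathsf m(u)$ for $1\le u\le\ell$. Proposition 9 and (4) give $d(E_*)\le p$. By maximality,
$$d(R)\le d(E_*)+\kappa\ell\le p+2\ell+\tfrac16(2\ell)^{3/2}.$$
Adding $k\le q+\frac16q^{3/2}$ and using $q+2\ell\le p$, we obtain $r\le\frac16p^{3/2}+2p$. ∎

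*Proof of Theorem C.* Let $Q$ be a symmetric $4$-linear form on $\mathbb C^n$ with trivial kernel. It defines an inner product on $S^2\mathbb C^n$. Let $P$ be the quotient by the radical, and let $S(X,Y)\in P$ be the class of $XY$. Then
$$\langle S(X,Y),S(U,W)\rangle=Q(X,Y,U,W),$$
and $p=\dim P$ is the number of independent second partial derivatives of the quartic.

Endow $\mathbb C^n\oplus P\oplus(\mathbb C^n)^*$ with the quadratic form $(X,\eta,\varphi)\mapsto2\varphi(X)+\langle\eta,\eta\rangle$, and identify it isometrically with $\mathbb C^{2n+p}$. Define
$$F(z)=\Big(z,\ \tfrac12S(z,z),\ -\tfrac16Q(z,z,z,\cdot)\Big).$$
Then
$$\langle dF(X),dF(X)\rangle=-Q(z,z,X,X)+Q(z,z,X,X)=0.$$
By Lemma 1, $f=F+\bar F$ is a minimal real Kähler submanifold. It is complete, because $|dF|\ge c|dz|$ for some $c>0$.

The second derivative of $F$ is $(0,S(X,Y),-Q(z,X,Y,\cdot))$. So $f$ has rank $n$ everywhere, and $V'=V^\perp$. The $(1,0)$-tangent bundle $E$ of a Kähler extension would be horizontal along $M$. This would give $V\subsetneq E\subset(V')^\perp=V$, which is impossible.

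It remains to choose the quartic. Following Stanley [St], take
$$Q=\sum_{|I|=3}x_Iu^I+\sum_{i=1}^{p-a(a+1)}y_i^4,$$
where $u^I$ runs over the cubic monomials in $u_1,\dots,u_a$. Its first partial derivatives are independent. Its second partial derivatives are spanned by the independent quadrics $u_iu_j$, $\partial_{u_i}\partial_{u_j}Q$ (for $i\le j$) and $y_i^2$, of which there are $p$. The number of variables is
$$n=\binom{a+2}3+a+p-a(a+1)=p+\binom a3 .$$
Finally, $a>\sqrt p-2$ gives $n\ge\frac16a^3\ge\frac16p^{3/2}-p$. ∎
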